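\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\avg}{\frac1{|S|}\sum_{s\in S}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\ask}{\mathsf{ask}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Num}{Num}
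\DeclareMathOperator{\Set}{Set}

\title{$\mathrm C^*$-algebras whose theories compute arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theory of infinitely generic \cstar-algebras is Turing equivalent to second-order arithmetic. This confirms the \cstar-algebra case of a conjecture of Goldbring and Hart and implies that existentially closed \cstar-algebras have continuum many theories. We also prove that first-order arithmetic reduces to the theory of every existentially closed \cstar-algebra, and of every antiliminal \cstar-algebra that is exact, quasidiagonal, or computably presented. The theory of $C^*_\lambda(\Lambda)$ has degree exactly $\mathbf 0^{(\omega)}$ whenever $\Lambda$ is finitely generated, has solvable word problem, and is not virtually abelian. Finally, a \cstar-algebra with computable universal theory must be subhomogeneous.
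\end{abstract}

\maketitle

\section{Introduction}

How hard is it to determine the first-order properties of a \cstar-algebra? Goldbring and Hart \cite{GH} gave upper bounds. They showed that the degree $\mathbf 0^{(\omega)}$ of true first-order arithmetic computes the theories of many familiar algebras, among them the reduced \cstar-algebras of finitely generated groups with solvable word problem. They expected some existentially closed (e.c.) algebras to be far more complicated. Guided by the case of groups (see \cite{HW}), they conjectured that second-order arithmetic reduces to the theory of the infinitely generic \cstar-algebras, and likewise for tracial von Neumann algebras \cite[Section 5]{GH}.

Here we supply lower bounds for \cstar-algebras. Our results are as follows.

\begin{enumerate}
\item The theory of infinitely generic \cstar-algebras is Turing equivalent to second-order arithmetic, and there are continuum many theories of e.c.\ \cstar-algebras (Theorem \ref{second} and Corollary \ref{continuum}).
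\item First-order arithmetic reduces to $\Th(A)$ if $A$ is e.c., or if $A$ is antiliminal and is exact, quasidiagonal, or computably presented. One reduction works for all of these algebras (Theorem \ref{first}).
\item The bound $\mathbf 0^{(\omega)}$ is attained by every reduced group \cstar-algebra mentioned above for which the group is not virtually abelian. It is also the exact degree for $C^*(\mathbb F_2)$ and for every infinite-dimensional simple \cstar-algebra with a computable presentation (Corollary \ref{examples}).
\item If $A$ is any \cstar-algebra that is not subhomogeneous, then even the universal theory of $A$ is not computable (Theorem \ref{universal}).
\item No locally universal \cstar-algebra has a computable presentation (Corollary \ref{locuniv}).
\end{enumerate}

Our algebras are unital, so every infinite-dimensional simple algebra is antiliminal. By (4), no such algebra has a computable theory.

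Earlier undecidability results for such algebras went through traces. Goldbring and Hart \cite{GH2} deduced from $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} that the universal theory of the hyperfinite II$_1$ factor is not computable, with consequences for certain monotracial \cstar-algebras. We use neither a trace on the algebra nor quantum complexity theory. Item (5) refutes a hypothesis studied by Fox, Goldbring, and Hart \cite{FGH} as a weakening of a positive solution to the Kirchberg embedding problem.

The work closest to ours in method is OpenAI's recent negative solution of that problem \cite{OAI}. It uses the property (T) group $\Z^3\rtimes \SL_3(\Z)$ and its self-embedding of index eight (see \cite{Cor}). Two ideas come from there. One is that an approximate occurrence of a finite-dimensional representation can be passed along the self-embedding by induction, with the spectral gap preventing the errors from accumulating. The other, which goes back to Wassermann \cite{Was}, is that a tuple in a nuclear algebra admits only finitely many such occurrences.

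We view the induction step as adding one to a counter, and we extend it to a simulation of arbitrary counter machines. This requires two further devices. The first is an operator inequality, in a fixed number of variables, that certifies an inequality between traces of matrices of unbounded size. It lets a machine test its counters and read integers from an arbitrary tuple of contractions. The latter ability is what allows us to alternate quantifiers. The second is a system of nested cutoffs, which makes the simulation work in algebras without projections.

Section 2 collects background. Section 3 attaches sets of integers to tuples, Section 4 carries out the simulation, and Sections 5 and 6 treat first- and second-order arithmetic. We take for granted the basics of continuous model theory as in \cite{munster}; for computability theory, \cite[Section 2]{GH} is more than enough. We do not address the von Neumann algebra case of the conjecture.

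\section{Preliminaries}

\subsection{Formulae and computability}

All \cstar-algebras and embeddings are unital, with the exception of ideals, hereditary subalgebras, and the cones defined below. Variables range over contractions. A formula is \textbf{existential} (resp.\ \textbf{universal}) if it is an infimum (resp.\ supremum) of a quantifier-free formula. We think of the value $0$ as true and the value $1$ as false.

We allow all computable continuous connectives. This is harmless, as the resulting formulae can be effectively and uniformly approximated by the restricted formulae of \cite{GH} with the same quantifiers. To compute $\Th(A)$, or the universal theory of $A$, means to compute the values in $A$ of all sentences, or of all universal sentences, to any requested accuracy.

Letting $M_d(A)$ act on the Hilbert module $A^d$, we see that
\begin{equation}\label{matrixnorm}
\|(a_{ij})\|=\sup_{b_1,\dots,b_d,c_1,\dots,c_d}\frac{\|\sum_{i,j} b_i^*a_{ij}c_j\|}{\max(1,\|\sum_i b_i^*b_i\|)\max(1,\|\sum_j c_j^*c_j\|)}.
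\end{equation}
Thus matrix norms are given by universal formulae, computably in $d$.

\begin{defn}
A \cstar-algebra $A$ is \textbf{effective} if it has a dense subset $A_0$ with the following property. For each finite tuple $a$ from $A_0$, the relation $\|P(a)\|>r$ is computably enumerable (c.e.), where $r$ ranges over the rationals and $P$ over matrices of $*$-polynomials with coefficients in $\mathbb Q(i)$.
\end{defn}

By \eqref{matrixnorm}, an algebra with a computable presentation in the sense of \cite[Section 3]{GH} is effective. So is $C^*_\lambda(\Lambda)$ if $\Lambda$ is finitely generated with solvable word problem: take $A_0=\mathbb Q(i)\Lambda$ and test on finitely supported vectors.

\subsection{Cones}

Let $L$ be a nonzero finite-dimensional Hilbert space. A \textbf{cone over $L$ in $B$} is a $*$-homomorphism $\iota:C_0((0,1])\otimes \B(L)\to B$ with $\|\iota(\id\otimes 1)\|=1$, where $\id$ is the identity function. The norm condition ensures that evaluation at $1$ factors through $\iota$. The next fact, due in essence to Glimm, follows from Kadison transitivity and the projectivity of $C_0((0,1])\otimes\B(L)$; see \cite{Loring}.

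\begin{fact}\label{cones}
If $B$ has an irreducible representation of dimension at least $\dim L$, then there is a cone over $L$ in $B$.
\end{fact}

An algebra is \textbf{subhomogeneous} if there is a finite bound on the dimensions of its irreducible representations. It is \textbf{antiliminal} if it has no nonzero abelian hereditary subalgebra. A nonzero hereditary subalgebra of an antiliminal algebra is again antiliminal, hence not subhomogeneous \cite[Sections 6.1 and 6.2]{Ped}, and so it contains cones over every $L$.

\begin{fact}[Excision \cite{AAP}]\label{excision}
Let $\varphi$ be a pure state on $A$, let $\mathcal F\subseteq A$ be finite, and let $\eta>0$. There is a nonzero hereditary subalgebra $B\subseteq A$ such that $\|b^*(a-\varphi(a))b'\|\le\eta$ for all $a\in \mathcal F$ and all contractions $b,b'\in B$.
\end{fact}

The usual formulation gives a positive $u$ of norm one with $u(a-\varphi(a))u$ small. To obtain ours, take the hereditary subalgebra generated by $(u-r)_+$ with $r<1$ close to $1$.

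\subsection{Counter machines}

A \textbf{machine} has finitely many states, including an initial state $q_0$ and an accepting state $q_+$, and $k\geq1$ counters with values in $\N=\{0,1,\dots\}$. The first $p\geq 0$ counters are its \textbf{output counters}. It has finitely many transitions between states, none leaving $q_+$. Each transition carries one of the following instructions, which are interpreted relative to \textbf{oracles} $X_1,\dots,X_p\subseteq\N$:
\begin{itemize}
\item $\inc_j$, for any $j$, adds one to counter $j$;
\item $\dec_j$, for $j>p$, is available only if counter $j$ is positive, and subtracts one from it;
\item $\zero_j$, for $j>p$, is available only if counter $j$ is zero;
\item $\ask_j$, for $j\le p$, is available only if the value of counter $j$ lies in $X_j$.
\end{itemize}
The last two instructions leave the counters unchanged. A run starts in $q_0$, with all counters zero unless we specify otherwise, and follows available transitions. Several transitions may be available at once. A run is \textbf{successful} if it is infinite or ends in $q_+$.

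The counters with $j>p$ can simulate any algorithm \cite{Minsky}, so we describe machines informally. We fix an infinite computable tree $\mathcal T\subseteq 2^{<\N}$ with no computable infinite path, as constructed by Kleene.

\section{Sets of integers coded by tuples}

\subsection{A tower of representations}

Let $\Gamma:=\Z^3\rtimes\SL_3(\Z)$, and fix a finite symmetric generating set $S$ containing the identity. Since $\Gamma$ has property (T) (see \cite{BHV} or \cite{Cor}), we have:

\begin{fact}\label{gap}
There is a rational $\kappa\in(0,1)$ such that, in every unitary representation $\pi$ of $\Gamma$, the operator $\avg\pi(s)$ has norm at most $1-\kappa$ on the orthogonal complement of the invariant vectors.
\end{fact}

The same then holds for $\Gamma^k$ and $S^k$, because the average over $S^k$ is the product of $k$ commuting averages over $S$.

Define $\theta:\Gamma\to\Gamma$ by $\theta(v,M):=(2v,M)$. This is an injective homomorphism, and $T:=\{0,1\}^3\subseteq\Z^3$ is a set of left coset representatives for its image. Put $\tau:=(2,0,0)\in\Z^3$.

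Let $\Omega_n$ be the set of characters of $\Z^3$ of order exactly $2^{n+1}$. It has $d_n:=7\cdot 8^n$ elements, and $\SL_3(\Z)$ acts transitively on it. A \textbf{representation of level $n$} is a finite-dimensional representation $\sigma$ of $\Gamma$ by signed permutation matrices whose restriction to $\Z^3$ is a sum of characters from $\Omega_n$.

For such a $\sigma$, put $\sigma^-:=\sigma\circ\theta$, and let $\sigma^+$ be the representation induced from the representation $\sigma\circ\theta^{-1}$ of $\theta(\Gamma)$. In the basis determined by $T$, the matrices of $\sigma^+$ are signed permutation matrices, computable from those of $\sigma$. There is an isometry $J$ from the space of $\sigma$ to that of $\sigma^+$ such that
\begin{equation}\label{induction}
\sigma^+(\theta(g))J=J\sigma(g)\quad (g\in\Gamma),
\end{equation}
and the isometries $\sigma^+(r)J$, $r\in T$, have mutually orthogonal ranges.

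Let $\rho_0$ be the representation on $\ell^2(\Omega_0)$ in which $\Z^3$ acts diagonally by the characters and $\SL_3(\Z)$ permutes the basis. Put $\rho_{n+1}:=\rho_n^+$, and write $H_n$ for the space of $\rho_n$. We write $\Tr$ for the usual trace on matrices and $\tr$ for the normalized one. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\Tr$. A \textbf{density} is a positive matrix $a$ with $\Tr(a)=1$; it is \textbf{invariant} if it commutes with the representation at hand.

\begin{lemma}\label{levels}
Let $\sigma$ have level $n$.
\begin{enumerate}
\item $\sigma^+$ has level $n+1$, and if $n\ge1$, then $\sigma^-$ has level $n-1$.
\item $\rho_n$ is irreducible, of level $n$ and dimension $d_n$.
\item If $a$ is an invariant density for $\sigma$, then $\Tr(a\sigma(\tau))$ equals $1$ if $n=0$ and is at most $0$ if $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Z^3$, passing to $\sigma^+$ replaces each character by its eight square roots, and passing to $\sigma^-$ replaces it by its square. This gives (1). It also shows that each element of $\Omega_n$ occurs exactly once in $\rho_n$, so (2) follows from transitivity.

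In (3), the weights that $a$ gives to the eigenspaces of $\Z^3$ form an $\SL_3(\Z)$-invariant probability measure on $\Omega_n$, which must be uniform. The sum of $\chi(\tau)$ over $\chi\in\Omega_n$ is $7$ for $n=0$, is $-8$ for $n=1$, and is $0$ for $n\geq 2$.
\end{proof}

\subsection{Almost invariant densities}

Let $\sigma$ be a finite-dimensional unitary representation of $\Gamma$. For a density $a$, set
$$D(a):=\max_{s\in S}\|a-\sigma(s)a\sigma(s)^*\|_1.$$

\begin{lemma}\label{density}
For every density $a$, there is an invariant density $a_0$ with
$$\|a^{1/2}-a_0^{1/2}\|_2\le 2\kappa^{-1}D(a)^{1/2}\quad\text{and}\quad \|a-a_0\|_1\le4\kappa^{-1}D(a)^{1/2}.$$
\end{lemma}

\begin{proof}
By the Powers--St\o rmer inequality \cite{PS}, conjugation by $\sigma(s)$ moves $a^{1/2}$ by at most $D(a)^{1/2}$ in $\|\cdot\|_2$. By Fact \ref{gap}, $a^{1/2}$ is within $\kappa^{-1}D(a)^{1/2}$ of its orthogonal projection onto the commutant. That projection is a trace-preserving conditional expectation, so the image of $a^{1/2}$ is positive and nonzero. Normalize it to obtain $a_0^{1/2}$. This at most doubles the distance. The second estimate follows from the first by Cauchy--Schwarz.
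\end{proof}

The next lemma turns an inequality for invariant densities into an operator inequality. It is a matrix version of the duality behind the bounded flows of Block and Weinberger \cite{BW}. What matters is that $C$ does not depend on $\sigma$.

\begin{lemma}\label{certificate}
Let $\gamma>0$ and $C:=16/(\kappa^2\gamma)$. Suppose that $P$ is self-adjoint, $\|P\|\le2$, and $\Tr(aP)\ge\gamma$ for all invariant densities $a$. Then there are self-adjoint contractions $b_s$, $s\in S$, with
$$P+C\sum_{s\in S}\big(b_s-\sigma(s)^*b_s\sigma(s)\big)\ge0.$$
\end{lemma}

\begin{proof}
Pair the left side with an arbitrary density $a$ and maximize over the $b_s$. By Lemma \ref{density}, the result is
$$\Tr(aP)+C\sum_{s}\|a-\sigma(s)a\sigma(s)^*\|_1\ \ge\ \gamma-8\kappa^{-1}D(a)^{1/2}+CD(a)\ \ge\ 0.$$
The pairing is affine in $a$ and in $(b_s)$, and both range over compact convex sets. By the minimax theorem, one choice of $(b_s)$ works for all $a$.
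\end{proof}

\subsection{The coding}

An \textbf{$S$-tuple} is a tuple $y=(y_s)_{s\in S}$ of contractions in a \cstar-algebra. It need not satisfy any relations.

\begin{defn}
For an $S$-tuple $y$, $n\in\N$, and $\delta\in(0,\kappa]$, set
$$c_n(y):=\Big\|\Big(\re\avg y_s\otimes\rho_n(s)\Big)_+\Big\|,\qquad X_\delta(y):=\{n : c_n(y)>1-\delta\}.$$
We say that $y$ \textbf{names} $X\subseteq\N$ if $c_n(y)=1$ for $n\in X$ and $c_n(y)\le1-\kappa$ for $n\notin X$.
\end{defn}

If $y$ names $X$, then $X_\delta(y)=X$ for every $\delta\in(0,\kappa]$. The function $c_n$ is $1$-Lipschitz, is preserved by embeddings, and does not increase under unital completely positive (u.c.p.) maps.

Since $\rho_n$ is real, we may identify $H\otimes H_n$ with the Hilbert--Schmidt operators $H_n\to H$ in such a way that $y_s\otimes\rho_n(s)$ acts as $\xi\mapsto y_s\xi\rho_n(s)^*$. Schur's lemma and Fact \ref{gap} then show that $(\bigoplus_{n\in X}\rho_n(s))_{s\in S}$ names $X$.

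\begin{lemma}\label{compress}
For each rational $\delta\in(0,\kappa]$, there is a rational $\delta'\in(0,\delta/2)$ with the following property. If $y$ is an $S$-tuple in $\B(H)$ and $c_n(y)>1-2\delta'$, then there is a contraction $V:H_n\to H$ with
$$\re\avg\tr(\rho_n(s)^*V^*y_sV)>1-\delta/4.$$
\end{lemma}

\begin{proof}
Choose $\xi:H_n\to H$ with $\|\xi\|_2=1$ such that the operators $\xi_s:=y_s\xi\rho_n(s)^*$ satisfy $\re\avg\langle\xi_s,\xi\rangle>1-2\delta'$. Then $\|\xi_s-\xi\|_2\le\eta:=(4|S|\delta')^{1/2}$ for each $s$.

Let $a:=\xi^*\xi$. We have $\|\xi_s^*\xi_s-a\|_1\le2\eta$. Also, $\rho_n(s)a\rho_n(s)^*-\xi_s^*\xi_s$ is positive, with trace $1-\|\xi_s\|_2^2\le2\eta$. Hence $D(a)\le4\eta$.

The only invariant density for $\rho_n$ is $d_n^{-1}1$. If $\xi=Va^{1/2}$ is the polar decomposition, Lemma \ref{density} therefore gives $\|\xi-d_n^{-1/2}V\|_2\le4\kappa^{-1}\eta^{1/2}$. Replacing $\xi$ by $d_n^{-1/2}V$ in the first inequality, we find that the average in the statement exceeds $1-2\delta'-8\kappa^{-1}\eta^{1/2}$. This exceeds $1-\delta/4$ for small $\delta'$.
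\end{proof}

\emph{We fix such a map $\delta\mapsto\delta'$ for the rest of the paper.} For nuclear algebras, a version of the next lemma appears in \cite{OAI}.

\begin{lemma}\label{exact}
If $y$ is an $S$-tuple in an exact \cstar-algebra $A$, then $X_{\kappa'}(y)$ is finite.
\end{lemma}

\begin{proof}
Represent $A$ faithfully on $H$. By exactness, there are u.c.p.\ maps $\alpha:A\to M_d$ and $\beta:M_d\to\B(H)$ with $\|\beta\alpha(y_s)-y_s\|<\kappa'$ for all $s$ (see \cite{BO}). If $n\in X_{\kappa'}(y)$, then $c_n(\alpha(y))>1-2\kappa'$. The contraction provided by Lemma \ref{compress} has rank at most $d$, so $d/d_n>3/4$.
\end{proof}

\begin{lemma}\label{naming}
Let $A$ be antiliminal, let $\pi$ be an irreducible representation of $A$, and let $y^1,\dots,y^p$ be $S$-tuples in $A$. Suppose that $n_j\in X_{\delta_j}(\pi(y^j))$ for each $j$. Let $X\subseteq\N$ be finite and nonempty. Then there are an $S$-tuple $z$ in $A$ and an irreducible representation $\tilde\pi$ of $A$ such that $z$ and $\tilde\pi(z)$ both name $X$, and $n_j\in X_{\delta_j}(\tilde\pi(y^j))$ for each $j$.
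\end{lemma}

\begin{proof}
Let $I_j$ be the ideal generated by the matrix entries of
$$\Big(\re\avg y^j_s\otimes\rho_{n_j}(s)-(1-\delta_j)\Big)_+.$$
For any representation $\tilde\pi$, we have $n_j\in X_{\delta_j}(\tilde\pi(y^j))$ if and only if $\tilde\pi(I_j)\neq0$. Since $\ker\pi$ is prime, $I:=\bigcap_jI_j$ is nonzero.

Take a cone $\iota$ over $\bigoplus_{n\in X}H_n$ in $I$, and put $z_s:=\iota(\id\otimes\bigoplus_{n\in X}\rho_n(s))$. This tuple names $X$, since evaluation at $1$ factors through $\iota$. Choose an irreducible $\tilde\pi$ with $\|\tilde\pi\iota(\id\otimes1)\|=1$. Then $\tilde\pi\iota$ is a cone, so $\tilde\pi(z)$ names $X$, and $\tilde\pi(I)\ne0$.
\end{proof}

\section{Running a machine inside a \texorpdfstring{\cstar}{C*}-algebra}

\subsection{The conditions}

Fix a machine with $k$ counters, of which $p$ are output counters. Fix also rational \textbf{precisions} $\delta_1,\dots,\delta_p\in(0,\kappa]$. Put
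$$\gamma:=\tfrac14\min(1,\delta_1,\dots,\delta_p),\qquad C:=16/(\kappa^2\gamma),\qquad G:=\Gamma^k.$$
For $g\in\Gamma$, let $g^{(j)}\in G$ be the copy of $g$ in coordinate $j$. Let $\theta_j:G\to G$ apply $\theta$ in coordinate $j$. To a transition $e$ we attach a pair $(\alpha_e,\beta_e)$ of endomorphisms of $G$. It is $(\id,\theta_j)$ for $\inc_j$, it is $(\theta_j,\id)$ for $\dec_j$, and it is $(\id,\id)$ otherwise.

A \textbf{position} consists of a state $q$ and representations $\sigma_1,\dots,\sigma_k$ of some levels $n_1,\dots,n_k$, with $\sigma_j=\rho_{n_j}$ for $j\le p$. We write it as $(q,\sigma)$, where $\sigma:=\sigma_1\otimes\cdots\otimes\sigma_k$ is a representation of $G$. We regard the levels as the values of the counters. An available transition leads to a \textbf{successor} position: $\inc_j$ replaces $\sigma_j$ by $\sigma_j^+$, $\dec_j$ replaces it by $\sigma_j^-$, and the other instructions change only the state. By Lemma \ref{levels}, a run with initial counter values $\mathbf n\in\N^k$ determines a sequence of positions starting from $(q_0,\rho_{\mathbf n})$, where $\rho_{\mathbf n}:=\rho_{n_1}\otimes\cdots\otimes\rho_{n_k}$.

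We now write down countably many conditions on $S$-tuples $\mathbf y=(y^1,\dots,y^p)$ and on auxiliary contractions
$$x_g\ (g\in G),\quad h_q\ (q\text{ a state}),\quad h_e\ (e\text{ a transition}),\quad w,\quad v,\quad b_s\ (s\in S).$$
\begin{enumerate}
\item[(R1)] All $h_q$ and $h_e$ are positive and commute with all $x_g$. Moreover, $x_1h_q=h_q$ and $x_gx_{g'}h_q=x_{gg'}h_q$.
\item[(R2)] If $q\ne q_+$, then $h_q$ is the sum of the $h_e$ over the transitions $e$ leaving $q$.
\item[(R3)] If $e$ enters the state $q'$, then
$$w^*wh_e=h_e,\qquad h_{q'}wh_e=wh_e,\qquad x_{\beta_e(g)}wh_e=wx_{\alpha_e(g)}h_e.$$
\item[(R4)] If $e$ carries $\zero_j$, $\dec_j$, or $\ask_j$, then
$$\re\ h_e\Big(P_e+C\sum_{s\in S}\big(b_s-x_{s^{(j)}}^*b_sx_{s^{(j)}}\big)\Big)h_e\ge0,$$
where $P_e$ is, respectively,
$$x_{\tau^{(j)}}-\tfrac12,\qquad \tfrac12-x_{\tau^{(j)}},\qquad \avg x_{s^{(j)}}^*v^*y^j_sv-(1-\delta_j/2).$$
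\end{enumerate}
The \textbf{defect} of an equation $a=b$ is $\|a-b\|$, and that of an inequality $\re a\ge0$ is $\|(\re a)_-\|$. Positivity of $h$ is expressed by $h=h^*$ and $\re h\ge0$. All defects are quantifier-free formulae.

Given any values of the variables, define
$$m(q,\sigma):=\Big\|\frac1{|S|^k}\sum_{g\in S^k}h_qx_g\otimes\sigma(g)\Big\|\in[0,1].$$
Call the position $(q,\sigma)$ \textbf{live} if $m(q,\sigma)>1-\kappa/2$.

\subsection{From approximate solutions to runs}

\begin{prop}\label{sound}
There are a finite set $\Sigma$ of the above conditions and a rational $\epsilon>0$ with the following property. Suppose that contractions in some \cstar-algebra satisfy $\Sigma$ with defects less than $\epsilon$. Then, relative to the oracles $X_{\delta_j}(y^j)$, every live position whose state is not $q_+$ has a live successor.
\end{prop}

\begin{proof}
Suppose not, and enumerate the conditions. For each $i\geq 1$, we obtain contractions on a Hilbert space $H^i$ that satisfy the first $i$ conditions to within $1/i$, and a live position $(q,\sigma^i)$ with no live successor. We may assume that $q\neq q_+$ is independent of $i$. Fix a nonprincipal ultrafilter; ``most $i$'' and limits will refer to it.

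Let $K^i$ be the space of $\sigma^i$, and let $\cH$ be the Hilbert space ultraproduct of the spaces $H^i\otimes K^i$. Acting on the first factors, the variables give operators on $\cH$ that satisfy (R1)--(R4) exactly. We denote them by the same letters. They commute with all operators coming from the second factors, and in particular with the unitary representation $\sigma$ of $G$ defined by the $\sigma^i$.

\emph{Step 1: choosing a transition.} By (R1), the closure of $h_q\cH$ reduces every $x_g$, and on this subspace $g\mapsto x_g$ is a representation by contractions, hence by unitaries. So $g\mapsto x_g\sigma(g)$ is a unitary representation there. By liveness, its average over $S^k$ has norm at least $1-\kappa/2$. By Fact \ref{gap}, it has a nonzero invariant vector $\xi_0$.

As $h_q\xi_0\neq0$, (R2) gives a transition $e$ from $q$ to some $q'$ such that $\xi:=h_e\xi_0\neq0$. Rescale so that $\|\xi\|=1$. Since $0\le h_e\le h_q$, the vector $\xi$ lies in the closure of $h_q\cH$. It is invariant because $h_e$ commutes with $x_g\sigma(g)$. Thus
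\begin{equation}\label{invariant}
x_g\xi=\sigma(g)^*\xi\quad\text{and}\quad x_g^*x_g\xi=\xi\qquad(g\in G).
\end{equation}

\emph{Step 2: the transition is available for most $i$.} Increments are always available, so suppose that $e$ carries another instruction, concerning counter $j$. By \eqref{invariant}, $\langle b_sx_g\xi,x_g\xi\rangle=\langle b_s\xi,\xi\rangle$ for every $g$. Evaluating (R4) at $\xi_0$ therefore gives
\begin{equation}\label{test}
\re\langle P_e\xi,\xi\rangle\ge0.
\end{equation}

If the instruction is $\ask_j$, then \eqref{invariant} and \eqref{test} yield
$$\re\avg\langle y^j_s\sigma(s^{(j)})v\xi,v\xi\rangle\ge1-\delta_j/2.$$
Now $\|v\xi\|\le1$, and the restriction of $\sigma^i$ to coordinate $j$ is a multiple of $\rho_n$, where $n$ is the value of counter $j$ in the $i$th position. So for most $i$, this value belongs to the $j$th oracle.

Suppose that the instruction is $\zero_j$ or $\dec_j$. Represent $\xi$ by unit vectors $\xi^i$, and let $a^i$ be the density of the state that $\xi^i$ induces on the $j$th tensor factor of $K^i$. Let $b$ be the operator on $\cH$ given by any sequence of contractions on these factors. By \eqref{invariant},
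$$\langle\sigma(g)b\sigma(g)^*\xi,\xi\rangle=\langle bx_g\xi,x_g\xi\rangle=\langle b\xi,\xi\rangle.$$
Since the sequence was arbitrary, $\lim_i D(a^i)=0$. By Lemmas \ref{density} and \ref{levels}(3), the number
$$\re\langle x_{\tau^{(j)}}\xi,\xi\rangle=\lim_i\re\Tr(a^i\sigma^i_j(\tau))$$
equals $1$ if counter $j$ is zero for most $i$, and is at most $0$ otherwise. By \eqref{test}, the first case holds for $\zero_j$ and the second for $\dec_j$.

\emph{Step 3: the successor is live for most $i$.} Let $(q',\tilde\sigma^i)$ be the successor along $e$, which is defined for most $i$. Form $\tilde\cH$ and $\tilde\sigma$ as before. Let $W:\cH\to\tilde\cH$ be the isometry given by the maps $J$ of \eqref{induction} in coordinate $j$ if the instruction is $\inc_j$, and the identity otherwise. Then $W$ intertwines the actions of the variables, and $\tilde\sigma(\beta_e(g))W=W\sigma(\alpha_e(g))$.

By (R3), $\zeta:=Ww\xi$ is a unit vector fixed by $h_{q'}$ and by $x_g\tilde\sigma(g)$ for all $g\in\beta_e(G)$. If $e$ is not an increment, put $\tilde\xi:=\zeta$. If it carries $\inc_j$, put
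$$\tilde\xi:=\sum_{r\in T}x_{r^{(j)}}\tilde\sigma(r^{(j)})\zeta.$$
These summands are unit vectors lying in the mutually orthogonal ranges of the $\tilde\sigma(r^{(j)})W$, and the $r^{(j)}$ represent the cosets of $\beta_e(G)$. In either case, $\tilde\xi$ is nonzero and is fixed by $h_{q'}$ and by every $x_g\tilde\sigma(g)$. Hence $\lim_i m(q',\tilde\sigma^i)=1$, which contradicts the choice of the positions.
\end{proof}

Fix $\Sigma$ and $\epsilon$ as in the proposition, and let $\Delta$ be the largest defect of a condition in $\Sigma$. For $\mathbf n\in\N^k$, set
$$E_{\mathbf n}(\mathbf y):=\inf\ \min\Big(1,\ \max\Big(\frac{\Delta}{\epsilon},\ \frac2\kappa\big(1-m(q_0,\rho_{\mathbf n})\big)\Big)\Big),$$
where the infimum is over the finitely many auxiliary variables that occur. By \eqref{matrixnorm}, this is an existential formula. Since $\Sigma$ and $\epsilon$ do not depend on $\mathbf n$, the map $\mathbf n\mapsto E_{\mathbf n}$ is computable. We write $E$ for $E_{\mathbf 0}$. Each reduction below involves only finitely many machines and precisions, so we never need to find $\Sigma$ and $\epsilon$ effectively.

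\begin{cor}\label{run}
If $E_{\mathbf n}(\mathbf y)<1$ in some \cstar-algebra, then there is a successful run from $\mathbf n$ relative to the oracles $X_{\delta_j}(y^j)$.
\end{cor}

\begin{proof}
There are values of the auxiliary variables for which $\Delta<\epsilon$ and the initial position is live. Apply Proposition \ref{sound} repeatedly.
\end{proof}

\begin{rmk}\label{search}
Suppose that the algebra is effective, with dense set $A_0$. The two requirements in the last proof are open, so the auxiliary variables may be chosen in $A_0$. Liveness of the position reached by a given finite sequence of transitions is then a c.e.\ property. The set $X_{\delta_j}(y^j)$ is also c.e.\ if $y^j$ is a tuple from $A_0$. Hence the run can be extended by a computable search for live successors, for as long as the machine only asks about tuples from $A_0$.
\end{rmk}

\subsection{From runs to approximate solutions}

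\begin{prop}\label{complete}
Let $y^1,\dots,y^p$ be $S$-tuples in $A$, and let $\pi:A\to\B(H)$ be a representation. Suppose that there is a successful run from $\mathbf n$ relative to the oracles $X_{\delta_j'}(\pi(y^j))$.
\begin{enumerate}
\item If $\pi$ is faithful, then $E_{\mathbf n}(\mathbf y)=0$ in some \cstar-algebra containing $A$.
\item If the run is finite, $p=0$, and $A$ is not subhomogeneous, then $E_{\mathbf n}=0$ in $A$.
\item If the run is finite, $\pi$ is irreducible, and $A$ is antiliminal, then $E_{\mathbf n}(\mathbf y)=0$ in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(q_t,\sigma^t)$ be the position at time $t$, and let $e_t$ be the transition taken from it. Let $K_t$ be the space of $\sigma^t$. Put $L:=\bigoplus_tK_t$ and $\sigma:=\bigoplus_t\sigma^t$, and let $Q_t$ be the projection onto $K_t$.

Define a contraction $W$ on $L$ as follows. It maps $K_t$ to $K_{t+1}$, by $J$ in coordinate $j$ if $e_t$ carries $\inc_j$ and by the identity otherwise. It vanishes on the last summand, if there is one. Then $\sigma(\beta_{e_t}(g))WQ_t=W\sigma(\alpha_{e_t}(g))Q_t$.

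If $e_t$ carries $\ask_j$ and counter $j$ has value $n$, let $V_t:H_n\to H$ be given by Lemma \ref{compress} for $\pi(y^j)$ and $\delta_j$. Write $K_t=H_n\otimes K_t'$, fix a unit vector $\omega_t\in H_n$, and define
$$V:K_t\to H\otimes K_t,\qquad V(\xi\otimes\xi'):=V_t\xi\otimes(\omega_t\otimes\xi').$$
Let $V$ vanish on the remaining summands. This defines a contraction $V:L\to H\otimes L$. For $a\in A$, the operator $V^*(\pi(a)\otimes1)V$ is block diagonal, with block $V_t^*\pi(a)V_t\otimes1$ at each time $t$ as above.

Suppose that $e_t$ is not an increment and concerns counter $j$. In $P_{e_t}$, substitute $\sigma(g)$ for $x_g$ and $V^*(\pi(y^j_s)\otimes1)V$ for $v^*y^j_sv$. The block on $K_t$ has norm at most $2$ and acts only on the $j$th tensor factor. Its real part has expectation at least $\gamma$ in every invariant density on that factor. For $\zero_j$ and $\dec_j$ this is Lemma \ref{levels}(3). For $\ask_j$ it follows from the choice of $V_t$ and the irreducibility of $\rho_n$. Apply Lemma \ref{certificate} on that factor and tensor with the identity. Taking the direct sum over $t$, with zero at all other times, we obtain block diagonal contractions $B_s$ on $L$.

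(1) Embed $A$ into $\B(H\otimes L)$ by $a\mapsto\pi(a)\otimes1$. Identify $L$ with $\zeta\otimes L$ for a unit vector $\zeta\in H$, and extend operators defined on $L$ by zero. Put
$$x_g:=\sigma(g),\quad h_q:=\sum_{q_t=q}Q_t,\quad h_e:=\sum_{e_t=e}Q_t,\quad w:=W,\quad v:=V,\quad b_s:=B_s.$$
By construction, (R1)--(R4) hold exactly. Since $\rho_{\mathbf n}\otimes\rho_{\mathbf n}$ has a nonzero invariant vector, the block at time $0$ shows that $m(q_0,\rho_{\mathbf n})=1$.

(2) Let the run end at time $N$, so that $L$ is finite-dimensional. Choose functions $f_0,\dots,f_{N+1}\in C_0((0,1])$ with $0\le f_t\le1$, $f_t(1)=1$, and $f_{t+1}f_t=f_t$. Put $f:=f_{N+1}$, so that $ff_t=f_t$ for $t\le N$. Take a cone $\iota$ over $L$ in $A$, and put
\begin{gather*}
x_g:=\iota(f\otimes\sigma(g)),\qquad w:=\iota(f\otimes W),\qquad b_s:=\iota(f\otimes B_s),\\
h_q:=\sum_{q_t=q}\iota(f_t\otimes Q_t),\qquad h_e:=\sum_{e_t=e}\iota(f_t\otimes Q_t).
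\end{gather*}
Every term in the conditions contains a factor $h_q$ or $h_e$, which absorbs $f$. The equation $h_{q'}wh_e=wh_e$ holds because $f_{t+1}f_t=f_t$. The other conditions reduce, block by block, to those verified in (1); the variable $v$ does not occur, since $p=0$. Evaluating at $1$ gives $m(q_0,\rho_{\mathbf n})=1$.

(3) We use the same definitions as in (2). It remains to choose $\iota$ and $v$ so that the instances of (R4) for $\ask$ instructions hold approximately. Since $L$ is finite-dimensional, we can write $V\xi=\sum_{l=1}^d\zeta_l\otimes U_l\xi$, with $\zeta_1,\dots,\zeta_d\in H$ orthonormal and $U_l\in\B(L)$ contractions. Let $\varphi$ be the pure state given by a unit vector $\zeta\in H$. By Kadison transitivity, there are $a_l\in A$ with $\pi(a_l)\zeta=\zeta_l$.

Let $Y$ consist of $1$ and all the $y^j_s$. Given $\eta>0$, apply Fact \ref{excision} to the elements $a_l^*aa_{l'}$ with $a\in Y$. Take the cone $\iota$ in the resulting hereditary subalgebra, and put
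$$v:=\sum_{l=1}^d a_l\,\iota(f\otimes U_l).$$
For $a\in Y$, the element $v^*av$ is within $d^2\eta$ of
$$\sum_{l,l'}\langle\pi(a)\zeta_{l'},\zeta_l\rangle\,\iota(f^2\otimes U_l^*U_{l'})=\iota\big(f^2\otimes V^*(\pi(a)\otimes1)V\big).$$
With the right side in place of $v^*av$, (R4) would hold exactly. The case $a=1$ shows that $(1+d^2\eta)^{-1/2}v$ is a contraction. Using it as the value of $v$, we obtain defects that tend to $0$ with $\eta$.
\end{proof}

\subsection{Universal theories}

\begin{thm}\label{universal}
If $A$ is not subhomogeneous, then the universal theory of $A$ is not computable.
\end{thm}

\begin{proof}
Let $Z_0,Z_1\subseteq\N$ be disjoint c.e.\ sets that no computable set separates. Take a deterministic machine without output counters that, started from $(n,0,\dots,0)$, reaches $q_+$ if $n\in Z_0$ and stops in another state if $n\in Z_1$. The sentence $E_{(n,0,\dots,0)}$ has value $0$ in $A$ for $n\in Z_0$, by Proposition \ref{complete}(2). It has value $1$ for $n\in Z_1$, by Corollary \ref{run}. Approximating the values of the universal sentences $1-E_{(n,0,\dots,0)}$ to within $1/3$ therefore separates $Z_0$ from $Z_1$.
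\end{proof}

Recall that $A$ is \textbf{locally universal} if every \cstar-algebra embeds into an ultrapower of $A$.

\begin{cor}\label{locuniv}
No locally universal \cstar-algebra is effective. In particular, none has a computable presentation.
\end{cor}

\begin{proof}
Consider a machine that never accepts, keeps appending bits of its choice to a string, and stops if the string leaves $\mathcal T$. It has an infinite run, but no computable one. By Proposition \ref{complete}(1), its existential sentence $E$ vanishes in some \cstar-algebra, and hence in every locally universal one. If such an algebra were effective, Remark \ref{search} would produce a computable infinite run.
\end{proof}

\section{Algebras whose theories compute first-order arithmetic}

Let $\mathcal K$ be the class of antiliminal \cstar-algebras that are e.c., exact, quasidiagonal, or effective. Every e.c.\ algebra is simple and infinite-dimensional \cite{GS}, and so belongs to $\mathcal K$.

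\subsection{Expressing c.e.\ relations}

Corollary \ref{run} allows an infinite run, and such a run certifies nothing about a c.e.\ relation. Each of the four hypotheses defining $\mathcal K$ removes this difficulty, for a different reason. The argument in the effective case is in the spirit of Tennenbaum's theorem on nonstandard models of arithmetic.

\begin{prop}\label{relations}
Let $R\subseteq\N^p$ be c.e., and let $\delta_1,\dots,\delta_p\in(0,\kappa]$ be rational. There is a $[0,1]$-valued formula $F(y^1,\dots,y^p)$ such that the following hold in every $A\in\mathcal K$.
\begin{enumerate}
\item If $F(\mathbf y)<1$, then $R$ meets $\prod_jX_{\delta_j}(y^j)$.
\item If $R$ meets $\prod_jX_{\delta_j'}(\pi(y^j))$ for some irreducible representation $\pi$, then $F(\mathbf y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a machine with $p+1$ output counters, the last of which we call the clock. It works in two phases.

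In the first phase, it performs the following loop as often as it chooses. It asks whether the value of the clock lies in the last oracle, increments the clock, appends a bit of its choice to an initially empty string, and stops without accepting if the string leaves $\mathcal T$.

If it leaves the loop after $N$ rounds, the second phase begins. The machine chooses $(n_1,\dots,n_p)\in\{0,\dots,N\}^p$, and stops without accepting unless this tuple is enumerated into $R$ within $N$ steps. It then raises each output counter $j\le p$ to $n_j$, executes $\ask_j$ for each such $j$, and accepts.

A finite successful run shows that $R$ meets the product of the first $p$ oracles. An infinite run stays in the first phase forever. In that case the last oracle is all of $\N$, and the run is not computable.

Let $E(\mathbf y,z)$ be the formula for this machine with precisions $\delta_1,\dots,\delta_p,\kappa'$. Let $E^\infty(z)$ be the formula, with precision $\kappa$, for the one-counter machine that alternates $\ask_1$ and $\inc_1$ forever. The latter machine has a successful run exactly when its oracle is $\N$. Put
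$$F(\mathbf y):=\inf_z\max\big(E(\mathbf y,z),\,1-E^\infty(z)\big).$$

To prove (2), take a tuple in the intersection, and take $N\geq1$ bounding its entries and the time at which it enters $R$. Apply Lemma \ref{naming}, with the $\delta_j'$, to $X=\{0,\dots,N-1\}$, obtaining $z$ and $\tilde\pi$. Since $\mathcal T$ has a node of length $N$, Proposition \ref{complete}(3) applies to $\tilde\pi$ and gives $E(\mathbf y,z)=0$. Since $X_\kappa(z)$ is finite, Corollary \ref{run} gives $E^\infty(z)=1$.

To prove (1), take $z$ with $E(\mathbf y,z)<1$ and $E^\infty(z)>0$. By Corollary \ref{run}, there is a successful run relative to the oracles $X_{\delta_j}(y^j)$ and $X_{\kappa'}(z)$.

\emph{Suppose that $A$ is e.c.} If $X_{\kappa'}(z)=\N$, then $E^\infty(z)$ vanishes in an extension of $A$ by Proposition \ref{complete}(1). Being existential, it then vanishes in $A$, contrary to the choice of $z$. So $X_{\kappa'}(z)\neq\N$ and the run is finite.

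\emph{Suppose that $A$ is exact.} Then $X_{\kappa'}(z)\neq\N$ by Lemma \ref{exact}, and again the run is finite. Only the inequality $E(\mathbf y,z)<1$ was used here.

\emph{Suppose that $A$ is quasidiagonal.} There is a net of u.c.p.\ maps from $A$ to matrix algebras that is asymptotically multiplicative and asymptotically isometric. Since $E$ is existential, one of these maps $\alpha:A\to M_d$ satisfies $E(\alpha(\mathbf y),\alpha(z))<1$ in $M_d$. By the argument for exact algebras, $R$ meets $\prod_jX_{\delta_j}(\alpha(y^j))$, which is contained in $\prod_jX_{\delta_j}(y^j)$.

\emph{Suppose that $A$ is effective.} Move $z$ into $A_0$, keeping $E(\mathbf y,z)<1$. By Remark \ref{search}, we can build a run through live positions by a computable search for as long as it is in the first phase. Since $\mathcal T$ has no computable path, this run reaches the second phase. Proposition \ref{sound} continues it to a successful run, which is finite.
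\end{proof}

\subsection{The reduction}

\begin{thm}\label{first}
There is a computable map $\psi\mapsto\hat\psi$ from sentences of first-order arithmetic to sentences in the language of \cstar-algebras such that, for every $A\in\mathcal K$, we have $\hat\psi^A=0$ if $\psi$ is true and $\hat\psi^A=1$ if $\psi$ is false. In particular, $\mathbf 0^{(\omega)}\le_T\Th(A)$.
\end{thm}

\begin{proof}
An \emph{$l$-sentence} is an arithmetical sentence of the form $\exists u_1\neg\exists u_2\neg\cdots\exists u_l\neg\chi$, with $\chi$ quantifier-free. Every arithmetical sentence can be effectively put into this form for some $l$.

Let $R_0$ be the set of codes of true $0$-sentences. Let $R$ be the set of pairs $(n,m)$ such that $n$ codes a sentence $\exists u\neg\chi(u)$ and $m$ codes an instance of $\chi$ at a numeral. Use Proposition \ref{relations} to obtain $F_0(y)$ for $R_0$ with precision $\kappa$, and $F(y,z)$ for $R$ with precisions $(\kappa,\kappa')$. Define
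$$\Theta_0(y):=F_0(y),\qquad\Theta_{l+1}(y):=\inf_z\max\big(F(y,z),\,1-\Theta_l(z)\big).$$
We claim that if $n$ codes an $l$-sentence, then:
\begin{enumerate}
\item[(a)] if the sentence is true and $n\in X_{\kappa'}(y)$, then $\Theta_l(y)=0$;
\item[(b)] if the sentence is false and $y$ names $\{n\}$, then $\Theta_l(y)=1$.
\end{enumerate}
Note that in (a) we have $n\in X_{\kappa'}(\pi(y))$ for some irreducible $\pi$. The case $l=0$ thus follows from Proposition \ref{relations}. Assume the claim for $l$, and let $n$ code an $(l+1)$-sentence.

For (a), choose $m$ coding a false $l$-sentence with $(n,m)\in R$. Lemma \ref{naming} and Proposition \ref{relations}(2) give a tuple $z$ naming $\{m\}$ with $F(y,z)=0$. By (b) for $l$, we have $\Theta_l(z)=1$. Hence $\Theta_{l+1}(y)=0$.

For (b), let $z$ be any tuple with $F(y,z)<1$. Since $X_\kappa(y)=\{n\}$, there is $m\in X_{\kappa'}(z)$ with $(n,m)\in R$. As $n$ codes a false sentence, $m$ codes a true one. By (a) for $l$, we have $\Theta_l(z)=0$. Hence $\Theta_{l+1}(y)=1$. This proves the claim.

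For an $l$-sentence $\psi$ with code $n$, put
$$\hat\psi:=\inf_y\max\Big(\min\Big(1,\frac{1-c_n(y)}{\kappa'}\Big),\ \Theta_l(y)\Big).$$
By \eqref{matrixnorm}, $c_n$ is given by a formula, computably in $n$. By Lemma \ref{naming}, some tuple in $A$ names $\{n\}$, so (a) gives $\hat\psi^A=0$ if $\psi$ is true. To obtain both truth values, we replace this sentence by its universal counterpart:
$$\hat\psi:=\sup_y\min\Big(\max\Big(0,1-\frac{1-c_n(y)}{\kappa'}\Big),\ \Theta_l(y)\Big).$$
This last sentence is the one we use. If $\psi$ is true, then for every $y$ either the first entry of the minimum is $0$, or $n\in X_{\kappa'}(y)$ and the second entry is $0$ by (a). If $\psi$ is false, then both entries are $1$ at a tuple naming $\{n\}$, by (b).
\end{proof}

\subsection{Examples}

\begin{cor}\label{examples}
For each of the following algebras $A$, we have $\Th(A)\equiv_T\mathbf 0^{(\omega)}$, and $\Th(A)$ is not $\forall_n$-axiomatizable for any $n$:
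\begin{enumerate}
\item any infinite-dimensional simple \cstar-algebra with a computable presentation, such as the CAR algebra or $\mathcal O_2$ (see \cite{FGH} for the latter);
\item $C^*_\lambda(\Lambda)$, where $\Lambda$ is finitely generated, has solvable word problem, and is not virtually abelian;
\item $C^*(\mathbb F_r)$ for $2\le r<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
We first check that $A\in\mathcal K$. This is clear in (1).

In (2), the algebra is effective. A nonzero abelian hereditary subalgebra would give a nonzero abelian projection in $L(\Lambda)$. By Kaniuth's theorem \cite{Kan}, the elements with finite conjugacy class would then form a subgroup of finite index. That subgroup would be finitely generated, so its center would have finite index, and $\Lambda$ would be virtually abelian.

In (3), the algebra is residually finite-dimensional, is primitive, and has no nontrivial projections \cite{Choi}. The first property makes it quasidiagonal. The other two make it antiliminal, since a nonzero abelian hereditary subalgebra of a primitive algebra is spanned by a projection.

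Theorem \ref{first} now gives the lower bound. By \cite[Section 3]{GH}, these algebras have $\mathbf 0'$-computable presentations, so $\Th(A)\le_T\mathbf 0^{(\omega)}$ and the $\forall_n$-theory of $A$ is arithmetical for each $n$. As observed in \cite[Section 5]{GH} for the hyperfinite factor, a $\forall_n$-axiomatization would then make $\Th(A)$ arithmetical, by the completeness theorem.
\end{proof}

\begin{rmk}
Antiliminality alone is not enough in Theorem \ref{first}. The purely infinite simple algebras have an explicit axiomatization \cite{munster}, and every consistent c.e.\ theory has an arithmetical completion.
\end{rmk}

\section{Degrees of theories of existentially closed \texorpdfstring{\cstar}{C*}-algebras}

We need only the following properties of infinitely generic algebras; see \cite{FGHS} for their construction in continuous logic.

\begin{fact}\label{generic}
Every \cstar-algebra embeds into an infinitely generic one. Infinitely generic algebras are e.c., and every embedding between two of them is elementary.
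\end{fact}

Any two \cstar-algebras can be amalgamated over a common subalgebra \cite{Bla}. Embedding the amalgam into an infinitely generic algebra, we see that tuples with the same quantifier-free type in infinitely generic algebras give the same value to every formula. In particular, all infinitely generic algebras have the same theory, which we denote by $T^g$.

\begin{thm}\label{second}
The theory $T^g$ is Turing equivalent to true second-order arithmetic. Moreover, second-order arithmetic reduces to the theory of every e.c.\ \cstar-algebra containing $\B(\ell^2)$.
\end{thm}

\begin{proof}
Let $A$ be e.c.\ and contain $\B(\ell^2)\cong\B(\bigoplus_nH_n)$. Then every subset of $\N$ is named by an $S$-tuple in $A$. Since $A$ is simple, its irreducible representations are faithful, so we may omit $\pi$ from Proposition \ref{relations}(2).

Put $\kappa_0:=\kappa$ and $\kappa_{i+1}:=\kappa_i'$, and write $X^i(y):=X_{\kappa_i}(y)$. These sets decrease with $i$. Let $F_R^{i_1,\dots,i_p}$ be the formula of Proposition \ref{relations} with precisions $\kappa_{i_1},\dots,\kappa_{i_p}$. It has value $0$ if $R$ meets $\prod_jX^{i_j+1}(y^j)$, and value $1$ if $R$ misses $\prod_jX^{i_j}(y^j)$.

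Call $y$ \emph{sharp} if $X^1(y)=X^2(y)$, and in that case write $X(y)$ for this set. On sharp tuples, $F_R^{1,\dots,1}$ has value $0$ or $1$ according as $R$ does or does not meet $\prod_jX(y^j)$. It remains to quantify over numbers and over sets.

For numbers, define
$$\Num(y):=\max\big(F^2_{\N}(y),\ 1-F^{0,0}_{\neq}(y,y)\big).$$
If $y$ names a singleton, then $\Num(y)=0$. If $\Num(y)<1$, then $X^2(y)$ is nonempty and $X^1(y)$ has at most one element. So $y$ is sharp and $X(y)$ is a singleton.

For sets, define
$$\Set(z):=\sup_y\min\big(1-\Num(y),\ 1-F^{1,0}_{=}(y,z),\ F^{1,2}_{=}(y,z)\big).$$
Suppose that $z$ names a set $Z$ and that $\Num(y)<1$, say $X(y)=\{n\}$. The third entry of the minimum vanishes if $n\in Z$, and the second vanishes if $n\notin Z$. Hence $\Set(z)=0$.

Conversely, suppose that $\Set(z)<1$ and $n\in X^1(z)$. At a tuple $y$ naming $\{n\}$, the first two entries equal $1$. The third is therefore less than $1$, so $n\in X^2(z)$. Thus $z$ is sharp.

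Now write second-order arithmetic in a relational language, and assign an $S$-tuple of variables to each of its variables. Translate equality of numbers and membership by $F_=^{1,1}$. Translate the graphs $R$ of addition and multiplication by $F_R^{1,1,1}$. Translate negation by $\Phi\mapsto1-\Phi$ and conjunction by $\max$. Finally, translate existential quantification over numbers and over sets by
$$\inf_y\max(\Num(y),\Phi)\qquad\text{and}\qquad\inf_z\max(\Set(z),\Phi).$$

Suppose that all free variables are assigned sharp tuples, with $X(y)$ a singleton for the number variables. We claim that the translation of a formula has value $0$ if the formula is true of the corresponding numbers and sets, and value $1$ otherwise. This is proved by induction, and only the quantifier step needs comment. If the existential statement is true, a tuple naming a witness gives the value $0$. If it is false, consider any tuple. Either $\Num$ (resp.\ $\Set$) equals $1$ on it, or the inductive hypothesis applies and $\Phi$ equals $1$ on it.

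So second-order arithmetic reduces to $\Th(A)$. By Fact \ref{generic}, we may take $A$ infinitely generic, which gives the lower bound for $T^g$.

For the upper bound, code the quantifier-free type of a finite tuple of contractions by the norms of its $*$-polynomials over $\mathbb Q(i)$. The set of such codes is arithmetical, being described by the axioms for a \cstar-seminorm. Every such type $t$ is realized in an infinitely generic algebra. As noted before the theorem, a formula $\Phi$ has the same value $\Phi(t)$ at all such realizations. Consequently,
$$(\inf_x\Phi)(t)=\inf\{\Phi(\tilde t) : \tilde t\text{ is a quantifier-free type extending }t\text{ by the variable }x\},$$
and similarly for suprema. Atomic formulae are read off from $t$, and connectives are computable. By recursion on $\Phi$, we thus obtain effectively a definition of the relation $\Phi(t)<r$ in second-order arithmetic. Applied to sentences, this computes $T^g$.
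\end{proof}

\begin{cor}\label{continuum}
There are continuum many theories of e.c.\ \cstar-algebras. Each of them computes $\mathbf 0^{(\omega)}$, and the theory of the finitely generic \cstar-algebras has degree exactly $\mathbf 0^{(\omega)}$.
\end{cor}

\begin{proof}
Goldbring and Hart proved that if some e.c.\ \cstar-algebra has a theory that is not hyperarithmetic, then there are continuum many theories of e.c.\ \cstar-algebras \cite[Theorem 5.2]{GH}. Theorem \ref{second} provides such an algebra. The lower bound is Theorem \ref{first}. Finitely generic algebras are e.c., and $\mathbf 0^{(\omega)}$ computes their theory by \cite[Section 4]{GH}.
\end{proof}

The upper bound of \cite{GH} also covers the full \cstar-algebra of every finitely presented group. When the group is not virtually abelian, Theorem \ref{universal} shows that the theory is not computable. Theorem \ref{first} need not apply, however, since these algebras can have minimal projections.

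\begin{question}
Is $\Th(C^*(\Lambda))\equiv_T\mathbf 0^{(\omega)}$ for every finitely presented group $\Lambda$ that is not virtually abelian?
\end{question}

\end{document}
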